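\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand\pd{\partial}
\newcommand\hd{\hat\partial}
\newcommand\hn{\hat\nabla}
\newcommand\Tr{{\rm Tr}\,}
\newcommand\Or{\mathcal{O}}

\begin{document}

\begin{center}
\LARGE\textbf{A Conservation Theorem for the Non-linear $\zeta$ and Graviton in a Perfect Fluid Universe}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The freezing of the non-linear spatial metric outside the horizon is usually derived within a formal expansion in $\sigma=k/aH$. We prove it for exact solutions of the Einstein equations with a perfect fluid, from hypotheses on the initial data and the equation of state alone. The data need have no symmetry. They may carry scalar, vector and tensor perturbations of any amplitude, as well as large shear, vorticity and entropy perturbations. We show that the solution exists until $\sigma$ reaches a fixed constant, however many e-folds this takes. Until then an explicit local matrix $Q_{IJ}$, which contains both $\zeta$ and the graviton, is conserved up to an error $C\sigma^2$, and this power is optimal. We also prove that the gradient expansion is asymptotic to the exact solution to all orders. An example shows that conservation can fail, even as $\sigma\to0$, if vacuum energy is allowed to dominate.
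\end{abstract}

\section{Introduction}

Almost every comparison of a primordial model with data relies on one step. The metric perturbations are computed at a very early time, and are then carried unchanged across the many e-folds during which their wavelength exceeds the Hubble radius. Studies of non-Gaussianity need this step beyond linear order, and studies of primordial black holes need it for perturbations of order one. One would therefore like to know that it holds for actual solutions of the Einstein equations, and with what error.

The existing results fall into three groups.
\begin{itemize}
\item The first uses the continuity equation, either order by order in the fields \cite{LW,MW} or as an exact covariant identity \cite{LV}. The identity governs the volume of a fluid element. It does not control the shape of the element, where the tensor modes reside, or the lifetime of the solution.

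\item The second is the expansion in $\sigma=k/aH$ \cite{Tomita,SB,CDLP}. At leading order it gives the conservation of the non-linear $\zeta$ \cite{LMS}, and the next order is also known \cite{DL,TS,NTS}. Wang \cite{Wang} used the effective action for fluids to include vector and tensor modes without assuming local isotropy. He showed that a frozen spatial metric solves the equations at order $\sigma^0$, and argued from the linearized equations that it is an attractor. The general anisotropic solution at that order is described in \cite{Tomita,DL}. Its modern form is the generalized $\delta N$ formalism \cite{TU,SN}, which covers large shear and gravitational waves for a wide range of matter. All of these works take as a premise that the spatial derivatives of the \emph{solution} stay small. The expansion cannot verify this premise, because it bounds each derivative only in terms of higher ones.

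\item The third consists of theorems on the full equations. Anguige and Tod \cite{AT} constructed the solutions with $p=w\rho$, $0<w\le1$, that emerge from an isotropic singularity with an arbitrary three-metric. This is the closest rigorous result to ours, but those solutions are special: they have no vorticity and no decaying modes. General data are allowed in the stability theorems for accelerated \cite{RS,HS} and, recently, polytropic Einstein--de Sitter \cite{BFW} backgrounds. These are global in time, but they require the perturbation to be small.
\end{itemize}

In this paper we prove the conservation law for general long wavelength data of large amplitude. To our knowledge no such theorem has been available. It improves on the work above in four respects. {\it i}) It concerns exact solutions, whose existence is part of the conclusion. {\it ii}) The error bound is optimal in $\sigma$ and uniform in the number of e-folds, and the attractor property is established non-linearly. {\it iii}) The gradient expansion is justified to every order, with a bound on the remainder. {\it iv}) The estimates are uniform as the sound speed tends to zero, so they cover dust and the passage from radiation to matter.

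Two ingredients are borrowed. The form of the conserved quantity is read off from the known anisotropic solution at order $\sigma^0$ \cite{Tomita,DL,TU}. The device of overcoming a crude energy estimate by means of a very accurate approximate solution comes from the study of singularities \cite{Rendall,FL}.

\section{Setup}

We first describe the fluid and define the quantity to be conserved, and then specify the initial data. We set $M_{\rm Pl}=1$.

\subsection{The Fluid and Its Comoving Metric}

As in \cite{DGNR,Wang}, the fluid elements carry labels $\phi^I$, $I=1,2,3$, which are constant along the four-velocity $u^\mu$. Let $B^{IJ}=g^{\mu\nu}\pd_\mu\phi^I\pd_\nu\phi^J$ and $B=\det B^{IJ}$. Then
\begin{equation}\label{split}
g_{\mu\nu}=-u_\mu u_\nu+(B^{-1})_{IJ}\,\pd_\mu\phi^I\pd_\nu\phi^J .
\end{equation}
The number density is $n=n_0(\phi)\sqrt B$ and the entropy per particle is $s=s(\phi)$. The Lagrangian is $-\rho(n,s)$ and the pressure is $p=n\pd_n\rho-\rho$. The model of \cite{Wang} is the case $n_0=1$, $s=0$, $\rho=-F(B)$. The field equations are
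\begin{equation}\label{EE}
G_{\mu\nu}=T_{\mu\nu}=(\rho+p)u_\mu u_\nu+p\,g_{\mu\nu},\qquad \nabla_\mu(nu^\mu)=0,\qquad u^\mu\pd_\mu s=0 .
\end{equation}

We assume that for all $n>0$ and $s\in\mathbb R$
\begin{equation}\label{eos}
0<p\le w_+\rho\ \text{ with }\ w_+<1,\qquad \gamma\equiv\frac{\pd\ln p}{\pd\ln n}\ge\gamma_->0,\qquad c_s^2=\frac{\gamma p}{\rho+p}\le1,
\end{equation}
and that every derivative of positive order of $\ln\rho$ and $\ln p$ with respect to $(\ln n,s)$ is bounded. We also allow dust, $\rho=n$. These conditions hold for $p=w\rho$ with $0<w<1$. They also hold for $\rho=n+e^sn^{4/3}$, a mixture of matter and radiation in which $s$ is the isocurvature mode.

With a dot denoting $u^\mu\pd_\mu$, define the matrices
\begin{equation}\label{q}
q=n^{2/3}B^{-1},\qquad \Sigma=\tfrac12\,q^{-1}\dot q ,
\end{equation}
where $B^{-1}$ stands for $(B^{-1})_{IJ}$. Thus $q_{IJ}$ measures the distances between neighboring elements with the overall expansion removed. Since $\det q=n_0^2$, the matrix $\Sigma$ is traceless; it is the shear of the flow. The quantity we shall prove to be conserved is the positive symmetric matrix
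\begin{equation}\label{Q}
Q=q\,\exp(2\Phi\Sigma),\qquad
\Phi=\int_0^1\frac{d\xi}{\sqrt{3\rho(\xi n,s)+\frac32\xi^2\,\Tr\Sigma^2}} .
\end{equation}
The integral converges because $\rho(\xi n,s)\ge\xi^{1+w_+}\rho(n,s)$. The components $Q_{IJ}$ are local spacetime scalars, so no choice of gauge enters their definition.

\subsection{Long Wavelength Initial Data}

We introduce a reference FRW universe by $a=a_0e^\tau$ and $3H^2=\rho(a^{-3},0)$, and call its ratio of pressure to density $w(\tau)$. Comoving lengths are measured in units of $1/k$. Define
\begin{equation}
\sigma=\frac1{aH},\qquad \epsilon=\frac{a_0^3H(0)}{a^3H},\qquad \sigma_0=\sigma(0).
\end{equation}
From $\pd_\tau\ln H=-\frac32(1+w)$ we get
\begin{equation}\label{rates}
\kappa\equiv\pd_\tau\ln\sigma=\tfrac12(1+3w)\ge\tfrac12,\qquad
\beta\equiv-\pd_\tau\ln\epsilon=\tfrac32(1-w)\ge\tfrac32(1-w_+).
\end{equation}

We write the induced metric, the extrinsic curvature and the fluid variables on a slice as
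\begin{equation}\label{vars}
h_{ij}=a^2\hat h_{ij},\quad K^i{}_j=H\left(N^{-1}\delta^i_j+S^i{}_j\right),\quad n=a^{-3}e^y,\quad u_i=v_i/H,
\end{equation}
with $\Tr S=0$. Spatial indices are moved with $\hat h$, whose connection and Ricci tensor are $\hn$ and $\hat R_{ij}$. The Lorentz factor of the fluid is $\Gamma=(1+\sigma^2v^2)^{1/2}$. We put $\hat\rho=\rho/H^2$, $\hat p=p/H^2$ and $\eta=\hat\rho+\hat p$. For bounded $(y,s)$, these functions of $(\tau,y,s)$ are bounded with all their derivatives, and $\hat\rho$ is bounded away from zero, uniformly in $\tau$ and $a_0$. The constraints read
\begin{align}
6N^{-2}&=2\hat\rho+\Tr S^2+\sigma^2\big(2\eta v^2-\hat R\big),\label{ham}\\
\hn_lS^l{}_i-2\pd_iN^{-1}&=-\eta\,\Gamma v_i .\label{mom}
\end{align}

Our initial data are any solution of (\ref{ham}) and (\ref{mom}) on $\mathbb R^3$ at $\tau=0$ such that
\begin{equation}\label{data}
\big\|(\hat h,\ \hat h^{-1},\ \ln N,\ S,\ y,\ s,\ v)\big\|_{C^j}\le M_j,\qquad j=0,1,2,\dots
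\end{equation}
Here the $C^j$ norm is the supremum of all spatial derivatives up to order $j$. The labels are fixed by $\phi^I=x^I$ at $\tau=0$.

Three remarks explain the scope of this class. {\it i}) The $M_j$ need not be small. Condition (\ref{data}) only says that the initial wavelengths are of order $1/k$ or longer. {\it ii}) The class has the full functional freedom of the theory. One may pick $\hat h,N,S,s$ freely, with $6N^{-2}-\Tr S^2$ bounded below by a positive constant. For small $\sigma_0$ the constraints then determine $y$ and $v$ algebraically, by the implicit function theorem, and in general the flow has vorticity. {\it iii}) Since $\sigma_0\to0$ as $a_0\to0$, the number of e-folds spent outside the horizon is unbounded. It is therefore essential that no constant below depends on $a_0$.

\section{Conservation for Exact Solutions}

Our main result is the following.

\medskip
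\noindent{\bf Theorem.} {\it Fix the bounds on the equation of state, the numbers $M_j$, and an integer $m\ge0$. There are constants $\sigma_*>0$ and $C$, which depend only on $m$ and on finitely many of these bounds, with the following property. If $\sigma_0<\sigma_*$, the data have a smooth development solving (\ref{EE}) on the slab $0\le\tau\le\tau_*$, $x\in\mathbb R^3$, where $\sigma(\tau_*)=\sigma_*$. On this slab $C^{-1}\le na^3\le C$, and the following hold.

(a) As a function of $\tau$ and of the labels,
\begin{equation}\label{main}
\|Q(\tau)-Q(0)\|_{C^m}\le C\sigma(\tau)^2 .
\end{equation}

(b) Any slice of constant $n$, or of constant $\rho$, that meets all the fluid worldlines within the slab is spacelike. Its induced metric $h_{IJ}$ in the coordinates $\phi^I$ obeys
\begin{equation}\label{attr}
\|n^{2/3}h-Q(0)\|_{C^m}\le C\left(\sigma^2+\epsilon\,\|S(0)\|_{C^m}\right),
\end{equation}
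with $\sigma$ and $\epsilon$ evaluated at any point of the slice.

(c) Let $r\ge1$, and allow $\sigma_*$ and $C$ to depend on $r$. In suitable coordinates, $(g,u,\ln n,s)$ differs from the $r$-th iterate of the gradient expansion by at most $C\sigma^{2r}$ in $C^m$. Tensors are measured here in the frame $(H\pd_\tau,\,a^{-1}\pd_i)$.}
\medskip

The proof has four steps. We first construct the iterates and bound them uniformly in time. We then show that the $r$-th iterate solves all the field equations up to order $\sigma^{2r}$. Next we show that errors grow by at most a fixed factor per e-fold, so that for large $r$ an exact solution stays close to the iterate. Finally we evaluate $Q$ on that solution.

We write $f=\Or(\sigma^l)$ if each derivative of $f$ in $(\tau,x)$, including $f$ itself, is bounded on the slab by $\sigma^l$ times a constant independent of $a_0$. We shall decrease $\sigma_*\le1$ finitely many times, which does not increase these constants. By (\ref{rates}),
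\begin{equation}\label{int}
\sigma(\tau')\le e^{-(\tau-\tau')/2}\sigma(\tau)\quad(\tau'\le\tau),\qquad
\int_0^\tau\sigma^l\,d\tau'\le\frac2l\,\sigma(\tau)^l\quad(l>0).
\end{equation}

\medskip
\noindent{\it Step 1: The iterates.} We use the uniform e-folding gauge \cite{NTS},
\begin{equation}\label{metric}
ds^2=-H^{-2}N^2d\tau^2+a^2\hat h_{ij}dx^idx^j,\qquad \pd_\tau\det\hat h=0 .
\end{equation}
Let $\hat h^{ij}=E^i_bE^j_b$, with $E=\hat h^{-1/2}$ initially, and let $S_{bc}$ be the components of $S$ in this frame. Put $z=y+\ln\Gamma$ and $J_i=\eta\Gamma v_i$. For the unknowns $X=(z,s,S,y,N,E,J,v)$ consider the system
\begin{subequations}\label{sys}
\begin{align}
\pd_\tau z&=\big\{-\sigma^2e^{-z}\hn_i(Ne^yv^i)\big\},\label{sa}\\
\pd_\tau s&=\big\{-\sigma^2N\Gamma^{-1}v^i\pd_is\big\},\label{sb}\\
(\pd_\tau+\beta)S_{bc}&=\big\{\sigma^2E^i_bE^j_c\,(\hn_i\hn_jN-N\hat R_{ij}+N\eta v_iv_j)^{\rm TF}\big\},\label{sc}\\
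y&=z+\big\{-\ln\Gamma\big\},\label{sd}\\
6N^{-2}&=2\hat\rho+\Tr S^2+\big\{\sigma^2(2\eta v^2-\hat R)\big\},\label{se}\\
\pd_\tau E^i_b&=-NS_{bc}E^i_c,\label{sf}\\
(\pd_\tau+\beta)J_i&=-N\pd_i\hat p-\eta\,\pd_iN+\big\{-\sigma^2\hn_l(N\eta v^lv_i)-\sigma^2\eta v^2\pd_iN\big\},\label{sg}\\
\eta\,v_i&=J_i+\big\{(\Gamma^{-1}-1)J_i\big\},\label{sh}
\end{align}
\end{subequations}
where TF denotes the trace-free part. Equations (\ref{sa}), (\ref{sb}) and (\ref{sg}) express the conservation of number, entropy and momentum. Equation (\ref{sc}) is the trace-free spatial Einstein equation, and (\ref{se}) is the constraint (\ref{ham}). Equation (\ref{sf}) makes the extrinsic curvature of (\ref{metric}) equal to that in (\ref{vars}).

Denote the terms in braces collectively by $f[X]$. Each is $\sigma^2$ times a smooth function of $\sigma^2$, $\tau$, $X$ and the \emph{spatial} derivatives of $X$. Replace them by prescribed functions $f=\Or(\sigma^2)$, with the one in (\ref{sc}) symmetric and trace-free. Let $\mathcal X[f]$ be the solution for which $z,s,S,E,J$ take their given initial values. We claim that for small $\sigma_*$
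\begin{equation}\label{lip}
\mathcal X[f],\ N^{-1},\ E^{-1}=\Or(1),\qquad
f-f'=\Or(\sigma^l)\ \Longrightarrow\ \mathcal X[f]-\mathcal X[f']=\Or(\sigma^l)\quad(l\ge2).
\end{equation}

To prove this we solve the equations in the order listed. It suffices to bound spatial derivatives, because time derivatives then follow from the equations. By (\ref{int}),
\[
z=z(0)+\Or(\sigma^2),\qquad s=s(0)+\Or(\sigma^2),\qquad S_{bc}=\epsilon S_{bc}(0)+\Or(\sigma^2).
\]
Hence $y=\Or(1)$. For small $\sigma_*$ the right side of (\ref{se}) is bounded away from zero, so $N^{\pm1}=\Or(1)$. Each spatial derivative of the coefficient $NS$ in (\ref{sf}) is bounded by a multiple of $\epsilon+\sigma^2$, whose integral over $[0,\tau_*]$ is uniformly bounded. Gr\"onwall's inequality and induction on the number of derivatives give $E=\Or(1)$. Since $\det E$ is constant in time, also $E^{-1}=\Or(1)$. The source in (\ref{sg}) is now $\Or(1)$ and $\beta$ has a positive lower bound, so $J$ and $v$ are $\Or(1)$.

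For the difference of two solutions we go through the same list. Each algebraic equation preserves the bound $\Or(\sigma^l)$. Each differential equation has zero initial value and a source $\Or(\sigma^l)$, and its homogeneous part is either absent, damped or integrable in time. Thus (\ref{int}) applies, and (\ref{lip}) is proved.

Let $X_0$ be the initial data, extended so as to be constant in $\tau$. Define the iterates and the separate universe solution by
\begin{equation}
X_r=\mathcal X\big[f[X_{r-1}]\big],\qquad X_{\rm sep}=\mathcal X[0].
\end{equation}
By (\ref{lip}) and induction, for $r\ge1$,
\begin{equation}\label{iter}
X_r-X_{\rm sep}=\Or(\sigma^2),\qquad f[X_r]-f[X_{r-1}]=\Or(\sigma^{2r}),\qquad X_{r+1}-X_r=\Or(\sigma^{2r}).
\end{equation}
Thus $X_r$ solves (\ref{sys}) up to $\Or(\sigma^{2r})$, and it solves (\ref{sf}) exactly. Moreover every $X_r$ equals the data at $\tau=0$. This also follows by induction, because $f$ contains no time derivatives and the data satisfy (\ref{sd}), (\ref{se}) and (\ref{sh}).

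\medskip
\noindent{\it Step 2: The remaining Einstein equations.} The system (\ref{sys}) omits the momentum constraint and the spatial trace of the Einstein equations. We recover them from the Bianchi identity.

Let $\tilde g$ and $\tilde T$ be the metric and stress tensor built from $X_r$. By Step 1, number, entropy and momentum are conserved up to $\Or(\sigma^{2r})$. So is energy, in view of the identity
\[
u_\nu\nabla_\mu T^{\mu\nu}=-\pd_n\rho\,\nabla_\mu(nu^\mu)-\pd_s\rho\;u^\mu\pd_\mu s .
\]
Decompose $G[\tilde g]-\tilde T$ with respect to the slices into an energy density $H^2\mathcal C$, a momentum density $H\mathcal M_i$ and a stress $H^2(\mathcal P\delta^i_j+\mathcal A^i{}_j)$, with $\Tr\mathcal A=0$. Then $2\mathcal C$ and $N\mathcal A$ are the residuals of (\ref{se}) and (\ref{sc}), so $\mathcal C,\mathcal A=\Or(\sigma^{2r})$. Up to sign, $\mathcal M$ is the residual of (\ref{mom}), so it is $\Or(1)$ and vanishes at $\tau=0$. The normal and tangential parts of the divergence of $G[\tilde g]-\tilde T$ give
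\begin{align}
(\pd_\tau-3w)\,\mathcal C+3\mathcal P+N\,\Tr(S\mathcal A)+\sigma^2N^{-1}\hn_i(N^2\mathcal M^i)&=\Or(\sigma^{2r}),\label{b1}\\
(\pd_\tau+\beta)\mathcal M_i+\pd_i(N\mathcal P)+\hn_l(N\mathcal A^l{}_i)+\mathcal C\,\pd_iN&=\Or(\sigma^{2r}).\label{b2}
\end{align}
Suppose that $\mathcal M=\Or(\sigma^{2l})$ with $0\le l<r$. Then (\ref{b1}) gives $\mathcal P=\Or(\sigma^{2l+2})$. Integrating (\ref{b2}) from $\tau=0$ gives $\mathcal M=\Or(\sigma^{2l+2})$. After $r$ repetitions, $\mathcal M,\mathcal P=\Or(\sigma^{2r})$. Hence $X_r$ solves all of (\ref{EE}) up to $\Or(\sigma^{2r})$ in Hubble units.

\medskip
\noindent{\it Step 3: The exact solution.} Suppose first that $p>0$. The system (\ref{sys}) loses derivatives at each iteration, so we construct the exact solution in a different gauge, the wave gauge relative to $\tilde g$. Let $V^\alpha$ be the $g$-trace of the difference between the connections of $g$ and $\tilde g$. We solve the fluid equations together with
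\begin{equation}\label{red}
R_{\mu\nu}-\nabla_{(\mu}V_{\nu)}=T_{\mu\nu}-\tfrac12g_{\mu\nu}T ,
\end{equation}
taking the initial values of $g,\pd_\tau g,u,n,s$ from $X_r$. Then $V=0$ at $\tau=0$, and the constraints hold there exactly. It follows in the standard way \cite{FR} that $\pd_\tau V=0$ initially and that $V$ obeys a linear homogeneous wave equation. So $V$ vanishes, and we obtain a solution of (\ref{EE}) with the prescribed data.

Take components in the frame $H\hd_\mu$, where $\hd_0=\pd_\tau$ and $\hd_i=\sigma\pd_i$. In Appendix \ref{AppA} we adjoin certain derivatives to $(g,u,y,s)$ to form a vector $Y$ that obeys
\begin{equation}\label{sh1}
A^\mu(\tau,Y)\,\hd_\mu Y=\mathcal B(\tau,x,Y).
\end{equation}
The appendix establishes the following facts. The matrices $A^\mu$ are symmetric. The vector $\tilde Y$ formed from $X_r$ is $\Or(1)$ and satisfies (\ref{sh1}) up to a residual $\mathcal R=\Or(\sigma^{2r})$. The difference $W=Y-\tilde Y$ is $\Or(\sigma_0^{2r})$ at $\tau=0$. In a fixed neighborhood of $\tilde Y$, the matrix $A^0$ is uniformly positive, and $A^\mu$ and $\mathcal B$ have bounded derivatives. Each of the latter bounds involves only the equation of state and finitely many derivatives of $X_r$.

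Subtracting the two equations gives
\begin{equation}\label{W}
A^\mu(\tau,\tilde Y+W)\,\hd_\mu W=\mathcal B_1(\tau,x,W)\,W-\mathcal R ,
\end{equation}
where $\mathcal B_1$ has bounds of the same kind. Let $\ell=m+6$, and introduce the uniformly local Sobolev norm
\[
\|W\|^2=\sup_{x_0}\sum_{|\alpha|\le\ell}\int e^{-\sqrt{1+|x-x_0|^2}}\,|\pd^\alpha_xW|^2\,d^3x .
\]
Apply $A^0\pd_x^\alpha(A^0)^{-1}$ to (\ref{W}), multiply by $\pd_x^\alpha W$ times the weight, and integrate by parts. The symmetry of $A^\mu$ removes the terms with $\ell+1$ derivatives. The gradient of the weight is bounded by the weight, and the commutators are bounded by the Sobolev product inequalities on unit balls. Hence there are constants $c_0>0$ and $L$ such that, as long as $\|W\|\le c_0$ and $\|\mathcal R\|\le1$,
\begin{equation}\label{energy}
\|W(\tau)\|^2\le L\|W(0)\|^2+L\int_0^\tau\left(\|W\|^2+\|\mathcal R\|^2\right)d\tau' .
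\end{equation}

The essential point is that $c_0$ and $L$ can be chosen \emph{independently of $r$}. They depend on derivatives of $X_r$ only up to an order fixed by $\ell$. By (\ref{iter}), these derivatives are as close as we wish to those of $X_{\rm sep}$ once $\sigma_*$ is small. Only the required smallness of $\sigma_*$ depends on $r$.

We may therefore fix $L$ first, then an integer $r\ge2$ with $2r\ge L+1$, and then $\sigma_*$. Gr\"onwall's inequality and (\ref{int}) give
\begin{equation}\label{close}
\|W(\tau)\|^2\le C_r\left(e^{L\tau}\sigma_0^{4r}+\int_0^\tau e^{L(\tau-\tau')}\sigma(\tau')^{4r}d\tau'\right)\le2C_r\,\sigma(\tau)^{4r}.
\end{equation}
Decrease $\sigma_*$ until the right side is below $c_0^2/4$. By continuity $\|W\|$ never reaches $c_0$. By the continuation criterion in Appendix \ref{AppA}, the solution then exists up to $\tau_*$.

Sobolev embedding and (\ref{W}) now bound all derivatives of $W$ in $(\tau,x)$, up to order $\ell-2$, by $C\sigma^{2r}$. This proves the bound on $na^3=e^y$ and part (c) for all large $r$. Smaller $r$ follow from (\ref{iter}).

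For dust, apply the above to $\rho=n^{1+w}$ with a small constant $w>0$. Keep $a_0,\hat h,N,S,s$ fixed and solve the constraints for $y$ and $v$. All our constants are uniform as $w\to0$, and the iterates converge to those for dust. The usual higher order energy estimates for (\ref{sh1}) bound all further derivatives on the fixed slab, uniformly in $w$. By the Arzel\`a--Ascoli theorem, a subsequence converges locally to a smooth dust solution with the same bounds.

\medskip
\noindent{\it Step 4: The conserved quantity.} In this step $\Or$ refers only to the finitely many derivatives that we need, which (\ref{close}) supplies.

The frame components of the exact velocity satisfy $u^i=\Or(\sigma)$ and $u^0=N^{-1}+\Or(\sigma^2)$. The worldlines therefore obey $dx^i/d\tau=\sigma u^i/u^0=\Or(\sigma^2)$. By (\ref{int}) and Gr\"onwall's inequality, their flow is a diffeomorphism of $\mathbb R^3$, and $\phi^I=x^I+\Or(\sigma^2)$. Since $g^{0i}=\Or(\sigma^{2r})$, it follows that $B^{IJ}=a^{-2}(\hat h^{IJ}+\Or(\sigma^2))$. Using (\ref{iter}) and (\ref{sf}), we find
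\begin{equation}\label{qS}
q=\big(e^{2y/3}\hat h\big)_{\rm sep}+\Or(\sigma^2),\qquad \Sigma/H=S_{\rm sep}+\Or(\sigma^2).
\end{equation}

Now $Q$ is a function of $(\tau,y,s,q,\Sigma/H)$ whose derivatives are uniformly bounded when the last four arguments are bounded. Indeed,
\[
H\Phi=\int_0^1d\xi\,\Big[3\hat\rho(\tau,y+\ln\xi,s)+\tfrac32\xi^2\,\Tr(\Sigma/H)^2\Big]^{-1/2}.
\]
The bracket is at least a constant times $\xi^{1+w_+}$. Its derivatives with respect to $\tau$, $y$, $s$ and $\Tr(\Sigma/H)^2\ge0$ are bounded by multiples of the bracket itself. So every derivative of the integrand is dominated by a multiple of the integrable function $\xi^{-(1+w_+)/2}$. Consequently $Q=Q_{\rm sep}+\Or(\sigma^2)$, where $Q_{\rm sep}$ is (\ref{Q}) evaluated on the leading terms of (\ref{qS}).

For $X_{\rm sep}$, the fields $y$ and $s$ are constant in time, and $S^i{}_j=\epsilon S^i{}_j(0)$. Hence the matrix $\pi=\Sigma/n$ is constant in time. With the dot now meaning $HN^{-1}\pd_\tau$, equations (\ref{se}) and (\ref{sf}) become
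\[
\dot n=-n\sqrt{3\rho+\tfrac32n^2\,\Tr\pi^2},\qquad \dot q=2n\,q\pi .
\]
On the other hand,
\[
n\Phi=\int_0^n\frac{dn'}{\sqrt{3\rho(n',s)+\frac32n'^2\,\Tr\pi^2}},\qquad\text{so that}\qquad (n\Phi)^{\textstyle\cdot}=-n .
\]
Therefore $Q_{\rm sep}=q\exp(2n\Phi\,\pi)$ depends on $x$ only. Since $x=\phi+\Or(\sigma^2)$, we obtain $Q(\tau,\phi)=Q_{\rm sep}(\phi)+\Or(\sigma^2)$. Subtracting the same relation at $\tau=0$ proves (a).

For (b), note that along the worldlines $d\ln n/d\tau=-3+\Or(\sigma^2)$ and $d\ln\rho=(1+p/\rho)\,d\ln n$. Also, $na^3$ and $\rho/H^2$ are bounded above and below, with bounded derivatives. A level set of $n$ or $\rho$ is thus a graph $\tau=\tau(\phi)$ with bounded oscillation and bounded derivatives. By (\ref{split}) its induced metric is $h_{IJ}=(B^{-1})_{IJ}-u_Iu_J$, where the pullback $u_I$ of the velocity is $\Or(1)/H$. So $n^{2/3}h=q+\Or(\sigma^2)$, which is positive definite. Finally,
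\[
q=Q_{\rm sep}\exp(-2\Phi\Sigma)_{\rm sep}+\Or(\sigma^2),\qquad (\Phi\Sigma)_{\rm sep}=(H\Phi)_{\rm sep}\,\epsilon\,S(0).
\]
This gives (\ref{attr}) and completes the proof. \hfill$\square$

\section{Discussion}

We first relate the theorem to the familiar variables. The unitary gauge of \cite{Wang} uses the coordinates $\phi^I$ on the slices $n=a^{-3}$, and defines the perturbations by
\begin{equation}\label{svt}
\log(a^{-2}h)_{ij}=2\zeta\,\delta_{ij}+\pd_i\pd_j\chi+\pd_iC_j+\pd_jC_i+D_{ij}.
\end{equation}
For periodic data, the maps from the left side to the nonzero Fourier modes of $\zeta$, $\pd_{(i}C_{j)}$ and $D_{ij}$ are bounded on every Sobolev space. Taking $m\ge2$ in (b), we see that these three fields differ from time-independent values by at most $C(\sigma^2+\epsilon\|S(0)\|_{C^m})$. This is the attractor property, now for the exact non-linear evolution. If $\log Q$ is used on the left of (\ref{svt}), part (a) removes the transient term as well. When $s$ is not constant, part (b) for slices of constant $\rho$ is the $\delta N$ formula with an error bound, the local scale factor being $n(\rho,s(\phi))^{-1/3}$.

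The exponential in (\ref{Q}) cannot be omitted. For $p=w\rho$ with constant $w$, the substitution $\xi\to\xi^{2/(1-w)}$ gives
\begin{equation}
Q=q\,\exp\left[\frac4{1-w}\,\frac{\Sigma}{\sqrt{\frac32\Tr\Sigma^2}}\ {\rm arsinh}\sqrt{\frac{\Tr\Sigma^2}{2\rho}}\ \right].
\end{equation}
If the initial shear is comparable to $H$, the metric in (\ref{svt}) therefore changes by a factor of order one before it freezes, however small $\sigma$ is. The matrix $Q$ is conserved throughout this stage.

The power $\sigma^2$ in (\ref{main}) is optimal. Take $\rho=n^{1+w}$ and data with $N=1$ and $S=v=s=0$. The constraint (\ref{ham}) gives $y=\Or(\sigma_0^2)$. Then $y$, $N-1$, $S$ and $v$ are $\Or(\sigma^2)$ for $X_{\rm sep}$, and hence for $X_r$. It follows that $\pd_\tau y$ and $dx^i/d\tau$ are $\Or(\sigma^4)$, and that $H\Phi=1/\beta+\Or(\sigma^2)$. Repeating Step 4 with $X_r$ in place of $X_{\rm sep}$ gives $\pd_\tau Q=(2/\beta)\,\hat h\,(\pd_\tau+\beta)S+\Or(\sigma^4)$. By (\ref{sc}),
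\begin{equation}
Q_{IJ}(\tau)-Q_{IJ}(0)=-\frac{4\,(\sigma^2-\sigma_0^2)}{3(1-w)(1+3w)}\,\hat R^{\rm TF}_{IJ}(0)+\Or(\sigma^4).
\end{equation}
The leading term is nonzero unless the initial metric has constant curvature.

Some restriction like (\ref{eos}) is also necessary. The Lagrangian $F(B)=-\Lambda-B^{(1+w)/2}$, with $\Lambda>0$ and $\frac13<w<1$, is barotropic and has a subluminal sound speed. The argument at order $\sigma^0$ therefore applies to it. Nevertheless, Appendix \ref{AppB} exhibits solutions for which $\sigma\to0$ while $\log\det(a^{-2}h)\to-\infty$ in the unitary gauge. The cause is the known growth of the fluid's tilt in such a universe \cite{GE}. A long wavelength and an adiabatic pressure are thus not sufficient, by themselves, for conservation.

\section{Conclusions}

For fluids obeying (\ref{eos}), and for dust, we have shown that general long wavelength data evolve smoothly until $k/aH$ reaches a fixed constant. Throughout this period the local matrix $Q$ of (\ref{Q}) is conserved up to $C(k/aH)^2$, with $C$ independent of the number of e-folds. The freezing of the non-linear $\zeta$ and graviton, the separate universe picture and the gradient expansion to all orders follow as statements about exact solutions.

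The theorem is classical and concerns a single fluid. It does not address the back-reaction of modes that are already inside the horizon. We have not computed $\sigma_*$ numerically, nor tried to minimize the number of derivatives required of the data.

\appendix
\section*{Appendix}
\section{A Symmetric System Uniform in the Sound Speed}\label{AppA}

Here we derive (\ref{sh1}). The usual symmetric form of the Euler equations degenerates as $p/\rho\to0$, and then fails to control the density gradient. The remedy is to arrange that only the derivative of the density \emph{along the flow} sources the metric. This idea underlies the treatments of dust in \cite{FB,Friedrich,HS}; we need a version that is uniform in the pressure.

All components refer to the frame $H\hd_\mu$. Note that $[\hd_0,\hd_i]=\kappa\hd_i$. The components of $\tilde g$ are ${\rm diag}(-N^2,\hat h_{ij})$, and its connection and curvature are $H\Or(1)$ and $H^2\Or(1)$. Regard $u^0$ as a function of $g$ and $u^i$, and define
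\begin{gather*}
\pd_u=u^\mu\hd_\mu,\qquad U^\mu_i=\frac{\pd u^\mu}{\pd u^i},\qquad \mathcal G_{ij}=g_{\mu\nu}U^\mu_iU^\nu_j,\\
\Pi_{\mu\nu}=g_{\mu\nu}+u_\mu u_\nu,\qquad \psi=\ln p,\qquad b=\sqrt{\frac p{\rho+p}}\,.
\end{gather*}
The vectors $U_i$ span the space orthogonal to $u$. With the indices of the differentiated metric suppressed, (\ref{red}) and the fluid equations take the form
\begin{align}
g^{\mu\nu}\hd_\mu\hd_\nu g&=\mathcal F+l_1,\label{A1}\\
\mathcal G_{ij}\,\pd_uu^j+b^2U^\mu_i\hd_\mu\psi&=l_2,\label{A2}\\
\gamma^{-1}\pd_u\psi+U^\mu_i\hd_\mu u^i&=l_3,\qquad \pd_us=0 .\label{A3}
\end{align}
Here $\mathcal F_{\mu\nu}=-2\eta u_\mu u_\nu-(\hat\rho-\hat p)g_{\mu\nu}$. The terms $l_1,l_2,l_3$ are smooth functions of $g$, $\hd g$ and $u$. Their coefficients depend on $w(\tau)$ and on $\tilde g$ and its first two derivatives, and are $\Or(1)$.

Write (\ref{A1}) in first order form and multiply the first equation of (\ref{A3}) by $b^2$. For $p>0$ and $Y$ near $\tilde Y$, this gives a symmetric hyperbolic system for $(g,\hd g,u^i,\psi,s)$. We use the following standard theorem \cite{Kato,Majda}. Such a system has a unique local solution for data in the uniformly local Sobolev space of order $\ell\ge3$ on $\mathbb R^3$, and the solution is smooth if all derivatives of the data are bounded. It can be continued as long as its norm stays bounded and its values stay in a compact set on which the system is hyperbolic. This is the continuation criterion of Step 3. It is applied at fixed $a_0$, so it needs no uniformity.

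For the uniform estimate, define
\[
Z_\lambda=b\,\hd_\lambda\psi,\qquad P_{\mu\lambda}=\hd_\mu\hd_\lambda g-\Pi_{\mu\lambda}\mathcal F,\qquad
Y=\big(g,\hd g,u^i,y,s,\hd s;\ Z,\hd u^i;\ P\big).
\]
We write $\simeq$ for equality up to a function of $(\tau,x,Y)$ that is bounded, with its derivatives, near $\tilde Y$, uniformly in $a_0$ and in the size of $b$. For example, $\hd\hd g\simeq0$. We treat the three groups of components of $Y$ in turn.

By (\ref{A3}), $\pd_u\psi\simeq0$ and $\pd_uy=3u^0+\gamma^{-1}\pd_u\psi\simeq0$. Differentiating $\pd_us=0$ gives $\pd_u\hd s\simeq0$. Hence the first group obeys
\begin{equation}\label{blk1}
\pd_u\big(g,\hd g,u^i,y,s,\hd s\big)\simeq0,
\end{equation}
and consequently $\pd_u\mathcal F\simeq0$.

Since $\gamma\ge\gamma_-$, we may regard $\ln b$ and $\gamma$ as functions of $(\psi,s)$, and their derivatives are bounded. Therefore $b\,\hd\ln b\simeq0$, $b\,\hd\gamma\simeq0$ and $\pd_u\ln b\simeq0$. Applying $b\,\hd_\lambda$ to (\ref{A3}) and $\hd_\lambda$ to (\ref{A2}), we obtain for the second group
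\begin{equation}\label{blk2}
\gamma^{-1}\pd_uZ_\lambda+b\,U^\mu_i\hd_\mu(\hd_\lambda u^i)\simeq0,\qquad
\mathcal G_{ij}\,\pd_u(\hd_\lambda u^j)+b\,U^\mu_i\hd_\mu Z_\lambda\simeq0 .
\end{equation}

For the third group, (\ref{A1}) and $u^\nu\Pi_{\nu\lambda}=0$ give
\begin{align*}
g^{\mu\nu}\hd_\nu P_{\mu\lambda}&\simeq\hd_\lambda\mathcal F-\Pi^\nu{}_\lambda\hd_\nu\mathcal F=-u_\lambda\,\pd_u\mathcal F\simeq0,\\
u^\nu\big(\hd_\nu P_{\mu\lambda}-\hd_\mu P_{\nu\lambda}\big)&\simeq-\Pi_{\mu\lambda}\,\pd_u\mathcal F\simeq0 .
\end{align*}
The density gradient has dropped out of both. Raise the index $\mu$ in the second relation and subtract $u^\mu$ times the first:
\begin{equation}\label{blk3}
\big(u^\alpha g^{\mu\nu}-g^{\alpha\mu}u^\nu-g^{\alpha\nu}u^\mu\big)\,\hd_\alpha P_{\nu\lambda}\simeq0 .
\end{equation}

Equations (\ref{blk1})--(\ref{blk3}) form the system (\ref{sh1}), and their matrices are symmetric. At $g=\tilde g$ and $u^i=0$ we have $U^0_i=0$, and the three blocks of $A^0$ are
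\[
N^{-1}\mathbf 1,\qquad N^{-1}{\rm diag}\big(\gamma^{-1},\hat h_{ij}\big),\qquad N^{-1}{\rm diag}\big(N^{-2},\hat h^{ij}\big).
\]
Since $b\le1$, $\gamma$ is bounded and $\tilde u^i=\Or(\sigma)$, the matrix $A^0$ is uniformly positive in a fixed neighborhood of $\tilde Y$ when $\sigma_*$ is small.

By Step 2, the iterate $X_r$ satisfies (\ref{A1})--(\ref{A3}) with residuals $\Or(\sigma^{2r})$. The derivation above uses these equations and their first derivatives only with bounded coefficients. Hence $\tilde Y$ satisfies (\ref{sh1}) with a residual $\Or(\sigma^{2r})$.

At $\tau=0$, the vectors $Y$ and $\tilde Y$ can differ only through $\pd_\tau^2g$, $\pd_\tau s$ and $(Z_0,\pd_\tau u^i)$. The first two are determined by (\ref{A1}) and by $\pd_us=0$. The last is determined by (\ref{A2}) and $b$ times (\ref{A3}), on inverting the second block of $A^0$. Hence $W(0)=\Or(\sigma_0^{2r})$.

\section{Failure of Conservation under Vacuum Domination}\label{AppB}

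Let $\rho=\Lambda+n^{1+w}$ with $\Lambda>0$ and $\frac13<w<1$. On the three-torus, put
\[
\vartheta^1=\cos x^3\,dx^1+\sin x^3\,dx^2,\qquad \vartheta^2=-\sin x^3\,dx^1+\cos x^3\,dx^2,\qquad \vartheta^3=dx^3 .
\]
Take as data a circularly polarized vector mode of arbitrarily small amplitude $\alpha>0$:
\[
h_{ij}=a_0^2\delta_{ij},\qquad K^i{}_j=H_0\big[\delta_{ij}+\alpha(\vartheta^2_i\vartheta^3_j+\vartheta^3_i\vartheta^2_j)\big],\qquad (3-\alpha^2)H_0^2>\Lambda .
\]
The momentum constraint requires a momentum density $\alpha H_0\vartheta^1$. For large $a_0$, both constraints are solved by a constant $n$ and by $u_i=U\vartheta^1_i$ with a constant $U>0$.

The data are homogeneous, of Bianchi type VII$_0$, and are invariant under $(x^2,x^3)\to(-x^2,-x^3)$. The development inherits these symmetries. Its metric is $-dt^2+h_{bc}(t)\vartheta^b\vartheta^c$ with $h_{12}=h_{13}=0$, and $n=n(t)$, $u_i=U(t)\vartheta^1_i$. In particular $x^3$ is constant along the flow. The conservation of number, and of the momenta conjugate to the Killing vectors $\pd_1$ and $\pd_2$, gives
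\begin{equation}\label{cons}
n\,\Gamma\sqrt{\det h}={\rm const},\qquad n^wU={\rm const},\qquad \Gamma^2=1+h^{11}U^2 .
\end{equation}
These relations determine $n$ and $U$ smoothly from $h$, because $U\Gamma^{-w}$ increases from $0$ to $\infty$ with $U$.

We now follow Wald \cite{Wald}. The slices have non-positive scalar curvature, and the matter other than $\Lambda$ obeys the dominant and strong energy conditions. With $\theta=\Tr K$, the Hamiltonian constraint and the Raychaudhuri equation give
\[
\tfrac13\theta^2-\Lambda\ge\tfrac12\Tr(K^{\rm TF})^2,\qquad \frac{d\theta}{dt}\le\Lambda-\tfrac13\theta^2 .
\]
Hence $\theta-\sqrt{3\Lambda}$ and $K^{\rm TF}$ decay exponentially. The solution therefore exists for all $t>0$, and $h_{bc}$ is bounded above and below by multiples of $e^{2H_\Lambda t}\delta_{bc}$, where $H_\Lambda=\sqrt{\Lambda/3}$. In particular the ratio of the Hubble radius to the wavelength tends to zero.

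By (\ref{cons}), $\Gamma^{-w}\sqrt{\Gamma^2-1}$ is comparable to $e^{(3w-1)H_\Lambda t}$. The slices of constant $t$ are the slices of the unitary gauge, with $a=n^{-1/3}$. On them (\ref{split}) gives $\det(a^{-2}h_{IJ})=n_0^2/\Gamma^2$. Therefore
\begin{equation}
\log\det(a^{-2}h_{IJ})=-\frac{2(3w-1)}{1-w}\,H_\Lambda t+\text{bounded terms},
\end{equation}
so the unitary gauge metric never freezes.

\end{document}
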